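\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\supp}{supp}
\let\Re\undefined
\DeclareMathOperator{\Re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Zeros of planar orthogonal polynomials need not accumulate on a motherbody}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the zeros of the polynomials $P_n$ that are orthogonal in the complex plane with weight $e^{-nQ}$. Berezin, Kuijlaars and Parra conjectured that, for every real analytic potential $Q$, the zeros accumulate on a system of curves, known as the motherbody. We disprove this conjecture with real analytic, uniformly convex potentials that are arbitrarily close to $|z|^2$ and have the unit disk as their droplet.

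For an explicit random potential, the zero counting measures converge almost surely to a measure that is absolutely continuous with respect to area. We also show that a fraction $1-\delta$ of the zeros of $P_n$ can be placed at arbitrary points of a fixed disk, for all large $n$ simultaneously, by a single real analytic potential.
\end{abstract}

\section{Introduction}

\subsection{Droplets and motherbodies}

This paper is about the relation between an equilibrium problem in the plane and the zeros of orthogonal polynomials. A continuous potential $Q:\mathbb C\to\mathbb R$ with enough growth at infinity has an equilibrium measure $\mu_Q$, see \cite{SaTo}. It is the probability measure for which, with some constant $\ell$,
\begin{equation}\label{eq:equil}
\begin{aligned}
2U^{\mu_Q}+Q&=\ell \quad\text{on } \Omega=\supp(\mu_Q),\\
2U^{\mu_Q}+Q&\geq\ell \quad\text{on } \mathbb C,
\end{aligned}
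\end{equation}
where $U^\mu(z)=-\int\log|z-s|\,d\mu(s)$. The set $\Omega$ is the droplet. A motherbody of $\Omega$ is a probability measure $\mu^*$, carried by curves and points, such that $U^{\mu^*}\ge U^{\mu_Q}$ with equality outside $\Omega$, see \cite{CrKu,GuTeVa}.

The eigenvalues in the normal matrix model with potential $Q$ fill the droplet. The average characteristic polynomial of this model is the monic polynomial $P_n$ of degree $n$ with
\begin{equation}\label{eq:Pn}
\int_{\mathbb C}P_n(z)\,\bar z^k e^{-nQ(z)}\,dA(z)=0,\qquad k=0,\ldots,n-1,
\end{equation}
where $dA$ is planar Lebesgue measure. We write $\nu_n=\frac1n\sum_{P_n(z)=0}\delta_z$ for its normalized zero counting measure.

\subsection{The motherbody conjecture}

In the models that have been solved, the zeros behave very differently from the eigenvalues, since $\nu_n$ tends to a measure on curves. This was shown for cubic potentials \cite{BlKu,BlSi}, for the Gaussian potential with point charges \cite{BBLM,KKL,LeYa}, and for a family with discrete rotational symmetry \cite{BGM}; see also \cite{El}. Criado del Rey and Kuijlaars \cite{CrKu} obtained the motherbody for symmetrically located point charges on a sphere from a vector equilibrium problem. For two charges on a sphere, convergence of the zeros to the motherbody was proved in \cite{BFKL}.

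Berezin, Kuijlaars and Parra \cite[Section 1]{BKP} conjectured that the accumulation of zeros along a curve, or a system of curves, is ``a general phenomenon for all real analytic potentials''. The asymptotic formula of Hedenmalm and Wennman \cite{HeWe} applies to a wide class of such potentials, but only outside the droplet and close to its boundary, and so it does not locate the zeros.

We show that the conjecture is false, in two ways.
\begin{itemize}
\item The measures $\nu_n$ can converge to a measure with a density with respect to area. No curve of zero area then attracts a positive fraction of the zeros. This happens for almost every member of an explicit family of potentials (Theorem \ref{thm:A}).
\item Apart from an arbitrarily small fraction, the zeros of all $P_n$ with large $n$ can be prescribed at will in a fixed disk (Theorem \ref{thm:B}). So $\nu_n$ need not converge, and the limits that do occur are dense in total variation among all compactly supported probability measures.
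\end{itemize}

The closest earlier result that we know of is due to Simon and Totik \cite{SiTo}. They found a measure on the unit circle for which every probability measure on the disk is a subsequential limit of zero counting measures. That construction uses the recurrence relation on the circle and requires no regularity of the measure. The polynomials \eqref{eq:Pn} have no such recurrence, our weights are real analytic, and our results concern the full sequence.

\subsection{Complexification}

A real analytic potential is the restriction to $w=\bar z$ of a holomorphic function $Q(z,w)$. Thus \eqref{eq:Pn} is the integral of a holomorphic two-form over a surface in $\mathbb C^2$, and the surface may be deformed. The boundary of the droplet continues to a complex curve, the graph of its Schwarz function, which in our examples is $zw=1$. In the solved models the motherbody is found by following this curve into the droplet. In general, however, the curve may reach the boundary of the domain of $Q(z,w)$. This is the mechanism behind Theorem \ref{thm:A}. For Theorem \ref{thm:B} we deform the surface in such a way that the conditions \eqref{eq:Pn} for different $n$ become conditions on different Fourier coefficients of one function.

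\section{Statement of results}

\subsection{A class of potentials}

\begin{definition}\label{def:class}
For $A\geq1$ and $\varepsilon>0$, the class $\mathcal Q(A,\varepsilon)$ consists of the real valued functions $Q(z)=Q(z,\bar z)$ such that
\begin{itemize}
\item[(a)] $Q(z,w)$ is holomorphic in the tube $\mathcal T=\{(z,w)\in\mathbb C^2\mid |w-\bar z|<A\}$, and $|Q(z,w)-zw|\le\varepsilon$ there,
\item[(b)] $Q(z)\geq 1+\log|z|^2$ on $\mathbb C$, with equality for $|z|=1$.
\end{itemize}
\end{definition}

Throughout the paper $A$ is arbitrary, and $\varepsilon\in(0,1)$ is any number so small that Cauchy's estimates make each $Q\in\mathcal Q(A,\varepsilon)$ uniformly convex. By (b), the function that equals $Q$ for $|z|\le1$ and $1+\log|z|^2$ for $|z|\ge1$ is a $C^1$ subharmonic minorant of $Q$. Hence it is $1-2U^{\mu_Q}$, and the droplet is the closed unit disk. It has the motherbody $\delta_0$, just as for $Q(z)=|z|^2$, where $P_n(z)=z^n$.

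For $(z,w)\in\mathcal T$ and $s=zw$, the identity $|w-\bar z|^2=|z|^2+|w|^2-2\Re s$ gives
\begin{equation}\label{eq:tube}
|s|\le \Re s+\tfrac12A^2,\qquad |z|^2+|w|^2\le 2|s|+A^2.
\end{equation}

\subsection{Zeros that fill a disk}

\begin{definition}
Let $R,\eta>0$. Put $L=100R^{3/2}$, $\kappa(s)=s(s-1)^2$, and
\[
\chi_m(s)=e^{-ms/L}\sum_{j=0}^{m-1}\frac{(ms/L)^j}{j!},\qquad
q_m(z,w)=\frac{\eta}{m^6}\,\kappa(zw)\chi_m(zw)\frac{z^m+w^m}{R^m}.
\]
For a sequence $\xi=(\xi_m)_{m\ge1}$ in $[-1,1]$ we define
\begin{equation}\label{eq:Qxi}
Q_\xi(z,w)=zw+\sum_{m=1}^\infty\xi_mq_m(z,w).
\end{equation}
\end{definition}

\begin{theorem}\label{thm:A}
Let $R$ be sufficiently large, and then $\eta$ sufficiently small, depending on $A$ and $\varepsilon$.
\begin{enumerate}
\item[\rm (a)] $Q_\xi\in\mathcal Q(A,\varepsilon)$ for every $\xi$.
\item[\rm (b)] For every $\xi$ the function
\begin{equation}\label{eq:u}
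u(z)=\begin{cases}\max\limits_{|w|=R}\Re Q_\xi(z,w)-1-\log R,&|z|\le1/R,\\ \log|z|,&|z|\ge1/R,\end{cases}
\end{equation}
is equal to $-U^{\nu_\xi}$ for a probability measure $\nu_\xi$ on the disk $|z|\le1/R$. This measure is absolutely continuous, and on that disk
\[
(1-\varepsilon)\frac{R}{2\pi|z|}\le\frac{d\nu_\xi}{dA}\le(1+\varepsilon)\frac{R}{2\pi|z|}.
\]
\item[\rm (c)] Let the $\xi_m$ be independent and uniformly distributed on $[-1,1]$. Then, almost surely, the measures $\nu_n$ for the potential $Q_\xi$ converge weakly to $\nu_\xi$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:A} is proved in section \ref{sec3}.

\begin{remark}
Up to scaling, $R/(2\pi|z|)$ is the limiting density of the zeros of the random polynomials $\sum_{k\le n}\xi_kz^k/k!$, see \cite{KaZa}. Similar polynomials appear if one linearizes $P_n$ in $\eta$. For fixed $\eta$ this is not a valid approximation, because the perturbation changes the weight by a factor that is exponential in $n$.
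\end{remark}

\subsection{Prescribed zeros}

Our second result is deterministic.

\begin{theorem}\label{thm:B}
Let $0<\delta<1$. There exist $r_0>0$ and $n_0$, depending on $A,\varepsilon,\delta$, with the following property. For any points
\[
z_{n,j},\qquad n\ge n_0,\quad 1\le j\le(1-\delta)n,
\]
in the disk $|z|\le r_0$, there is $Q\in\mathcal Q(A,\varepsilon)$ for which the following hold.
\begin{enumerate}
\item[\rm (a)] For every $n\ge n_0$, the zeros of $P_n$ in the disk $|z|\le4r_0$, counted with multiplicity, are exactly the points $z_{n,j}$.
\item[\rm (b)] If $\frac1n\sum_j\delta_{z_{n,j}}\to(1-\delta)\nu$ weakly, then $\nu_n\to(1-\delta)\nu+\delta\nu'$ weakly, where $\nu'$ is a probability measure on $\{4r_0\le|z|<1\}$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:B} is proved in section \ref{sec4}, which does not depend on section \ref{sec3}.

\begin{remark}
Replacing $Q(z)$ by $Q(z/\lambda)$ multiplies all zeros by $\lambda$. Hence every compactly supported probability measure $\nu$ occurs in part (b) for some real analytic, uniformly convex potential. By part (a) we can also give $\nu_{2n}$ and $\nu_{2n+1}$ different limit points.

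The theorem is false for $\delta=0$. Indeed, $P_n$ has minimal norm in $L^2(e^{-nQ})$ among monic polynomials of degree $n$. Comparison with $z^n$ gives $\max_{|z|=1}|P_n|\le e^{o(n)}$, and this rules out $P_n=(z-r_0)^n$.
\end{remark}

\begin{remark}
Our potentials are infinite series in $z$ and $\bar z$. They settle the conjecture as it was stated, for the class of all real analytic potentials. They say nothing about narrower classes, such as polynomial potentials or those generated by finitely many point charges. They do show that a motherbody theorem for such a class must use more than convexity, regularity of the droplet, and analyticity in a tube of any fixed width.
\end{remark}

Both proofs use the following facts \cite[Theorem 4.1.9]{Ho}. Let $(v_n)$ be subharmonic functions on a domain that are locally uniformly bounded above. Unless $v_n\to-\infty$ locally uniformly, a subsequence converges in $L^1_{loc}$ to a subharmonic function $v$. Along that subsequence $\limsup\sup_E(v_n-f)\le\sup_E(v-f)$ for compact $E$ and continuous $f$ (Hartogs' lemma).

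\section{Proof of Theorem \ref{thm:A}}\label{sec3}

We write $Q=Q_\xi$ and
\[
D=\{|z|\le\sqrt R\},\qquad \mathcal U=D\times\{|w|\le R\}.
\]
Constants $C,c>0$ may depend on $R$ and on the radii $r,r'$ below, but not on $n$, $m$ or $\xi$. The constants in $O(\eta)$ depend only on $R$.

\subsection{Proof of part (a)}

\begin{proof}
Since $\sum_{j<m}x^j/j!\le2^me^{x/2}$ for $x\ge0$, we get from \eqref{eq:tube} that $|\chi_m(s)|\le(2e^{(A^2-|s|)/(2L)})^m$ on $\mathcal T$, where $s=zw$. Now use the second inequality in \eqref{eq:tube} and $\sqrt L/R=10R^{-1/4}$. For large $R$ we find
\begin{equation}\label{eq:qmtube}
|q_m(z,w)|\le\eta\,4^{-m}|\kappa(s)|e^{-|s|/(4L)}\qquad\text{on }\mathcal T.
\end{equation}
Also $s-1-\log s\ge c\,\kappa(s)e^{-s/(4L)}$ for $s>0$. Both conditions of Definition \ref{def:class} follow for small $\eta$.
\end{proof}

\subsection{Proof of part (b)}

\begin{proof}
From $1-\chi_m(s)=\frac1{(m-1)!}\int_0^{ms/L}t^{m-1}e^{-t}dt$ we get $|1-\chi_m(s)|\le16^{-m}$ for $|s|\le2R^{3/2}$. Therefore
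\begin{equation}\label{eq:qmU}
q_m(z,w)=\eta\,m^{-6}\kappa(zw)(w/R)^m+O(4^{-m})\qquad\text{on }\mathcal U,
\end{equation}
and $Q=zw+\kappa(zw)\tilde q$, where $\tilde q$ is holomorphic in the interior of $\mathcal U$ and $\|\tilde q\|_{C^4(\mathcal U)}=O(\eta)$. We put
\[
\Phi_r(z)=\max_{|w|=r}\Re Q(z,w),\qquad z\in D,\quad R/4\le r\le R.
\]
For $z=te^{i\psi}$ and $w=re^{i(\vartheta-\psi)}$ we have
\[
\Re Q(z,w)=tr\left(\cos\vartheta+\Re\left[e^{i\vartheta}(zw-1)^2\tilde q(z,w)\right]\right).
\]
For small $\eta$ the last factor has a unique maximum in $\vartheta$, which is nondegenerate and is the only critical point near $0$. If $tr=1$ it is at $\vartheta=0$. By the implicit function theorem
\begin{equation}\label{eq:Phi}
\Phi_r(z)=tr\,(1+\varphi(t,\psi,r)),\qquad\|\varphi\|_{C^3}=O(\eta),
\end{equation}
and $\varphi$ and its gradient vanish where $tr=1$.

Thus $u$ is Lipschitz on $\mathbb C$ and $C^1$ across $|z|=1/R$. So the distribution $\Delta u$ has no mass at $0$ or on that circle. In between, $\Delta u=(1+O(\eta))R/|z|$ by \eqref{eq:Phi}. Since $u=\log|z|$ near infinity, part (b) follows with $\nu_\xi=\frac1{2\pi}\Delta u$.
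\end{proof}

By \eqref{eq:Phi}, $r\partial_r\Phi_r$ is strictly increasing in $t$, and it equals $1$ at $t=1/r$. Hence
\begin{equation}\label{eq:slope}
0<r\partial_r\Phi_r(z)<1\qquad\text{for }0<|z|<1/r.
\end{equation}

\subsection{Deformation of the surface of integration}

We use the norms
\[
\|F\|^2=\int_D|F|^2e^{-nQ}dA,\qquad\|F\|_r=\max_D|F|e^{-n\Phi_r}.
\]
Until section \ref{subsec:Ac}, orthogonality refers to the first of them. For $|z_0|\le1$ let
\[
\Theta(z,w)=\frac{Q(z,w)-Q(z_0,w)}{z-z_0},
\]
so that $\Theta=w+O(\eta)$ in $C^3(\mathcal U)$. This divided difference, and the idea of choosing a good contour, come from the local theory of Bergman kernels \cite{BeBeSj}. Our contour is far from the real plane $w=\bar z$.

\begin{lemma}\label{lem:deform}
Let $R/4\le r<r'\le R$ and $|z_0|\le1$. Let $f$ be $C^1$ on $D\times\{|w|\le r'\}$ and holomorphic in the interior, and put $\hat f(z)=\max_{|w|\le r'}|f(z,w)|$. Then
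\begin{multline*}
\left|\int_Df(z,\bar z)e^{nQ(z_0,\bar z)-nQ(z)}dA(z)\right|\\
\le Ce^{n\Phi_r(z_0)}\int_D\hat f(z)e^{-n\Phi_r(z)-cn|z-z_0|}\frac{dA(z)}{|z-z_0|}+Ce^{-nR/2}\max_D\hat f.
\end{multline*}
\end{lemma}

\begin{proof}
For $z\ne z_0$ let $\psi=\arg(z-z_0)$, and let $W(z)$ be the point of $|w|=r'$ where $\Re(e^{i\psi}\Theta(z,w))$ is maximal. The maximum is unique and nondegenerate, so $W=r'e^{-i\psi}+O(\eta)$ is a $C^1$ function of $(z,\psi)$. Hence $|\bar\partial W|\le C/|z-z_0|$.

Let $w_1$ be a point where the maximum $\Phi_r(z)$ is attained, and put $w_2=w_1+(r'-r)e^{-i\psi}$. Then $|w_2|\le r'$. With $c=\frac12(r'-r)$, the maximum principle and $\partial_w\Theta=1+O(\eta)$ give
\begin{align}
\Re[(z-z_0)\Theta(z,W)]&\ge\Re[(z-z_0)\Theta(z,w_2)]\nonumber\\
&\ge\Re[(z-z_0)\Theta(z,w_1)]+c|z-z_0|\nonumber\\
&\ge\Phi_r(z)-\Phi_r(z_0)+c|z-z_0|.\label{eq:good}
\end{align}

Put $H=fe^{-n(z-z_0)\Theta}$. Green's formula for the bounded function $z\mapsto\int_{W(z)}^{\bar z}H(z,w)dw$ reads
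\[
\int_DH(z,\bar z)\,dA=\int_DH(z,W)\,\bar\partial W\,dA+\frac1{2i}\oint_{\partial D}\int_{W(z)}^{\bar z}H(z,w)\,dw\,dz.
\]
The first term is estimated by \eqref{eq:good}. For $z\in\partial D$ we have $\Re[(z-z_0)w]\ge R-\sqrt R$ at both ends of the segment from $W(z)$ to $\bar z$. Thus $\Re[(z-z_0)\Theta]\ge R/2$ on the segment, which takes care of the second term.
\end{proof}

For a function $g$ on $D$ we define
\[
\mathcal Kg(z_0)=\int_Dg(z)h(\bar z)e^{-nQ(z)}dA(z),\qquad
h(w)=\frac n\pi\,\partial_z\partial_wQ(z_0,w)\,e^{nQ(z_0,w)}.
\]

\begin{lemma}\label{lem:K}
Let $R/4\le r<R$ and $|z_0|\le1$.
\begin{enumerate}
\item[\rm (a)] If $g$ is orthogonal to all polynomials of degree $<n$, then
\[|\mathcal Kg(z_0)|\le Cn\,e^{-n/2}r^{-n}e^{n\Phi_r(z_0)}\|g\|.\]
\item[\rm (b)] If $F$ is a polynomial, then
\[|F(z_0)-\mathcal KF(z_0)|\le Cn^{-1}e^{n\Phi_r(z_0)}\|F\|_r+Cn\,e^{-nR/2}\max_D|F|.\]
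\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may subtract from $h$ its Taylor polynomial of degree $n-1$. On $D$ the remainder is at most $Cn|w/r|^ne^{n\Phi_r(z_0)}$, by Cauchy's formula on $|w|=r$. Now use the Cauchy--Schwarz inequality and $\|z^n\|\le Ce^{-n/2}$, which comes from Definition \ref{def:class}(b).

(b) The Cauchy--Pompeiu formula for $F(z)e^{-n(z-z_0)\Theta(z,\bar z)}$ gives
\[
F(z_0)=\frac n\pi\int_DF(z)\,\partial_w\Theta(z,\bar z)\,e^{nQ(z_0,\bar z)-nQ(z)}dA+O\left(e^{-nR/2}\max_D|F|\right).
\]
Note that $\partial_w\Theta(z_0,w)=\partial_z\partial_wQ(z_0,w)$. We apply Lemma \ref{lem:deform} to $f=F(z)(\partial_w\Theta(z,w)-\partial_w\Theta(z_0,w))$, for which $\hat f\le C|z-z_0||F|$.
\end{proof}

\subsection{Upper bounds}

Let $p=p_n$ be the monic orthogonal polynomial of degree $n$ for the weight $e^{-nQ}$ restricted to $D$. A dot denotes the derivative with respect to $\xi_m$.

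\begin{lemma}\label{lem:upper}
Fix $r\in[R/4,R)$. Uniformly in $\xi$ and in $m\le2n$,
\begin{equation}\label{eq:upper}
\|p\|_r+\|\ddot p\|_r\le(er)^{-n}e^{o(n)},\qquad\|\dot p\|_r\le(r/R)^m(er)^{-n}e^{o(n)}.
\end{equation}
Moreover $|p|+|\dot p|+|\ddot p|\le e^{nu+o(n)}$ uniformly on $\mathbb C$.
\end{lemma}

\begin{proof}
Let $(F,f)$ be one of the pairs
\[
(p,\,0),\qquad(\dot p,\,nq_mp),\qquad(\ddot p,\,2nq_m\dot p-n^2q_m^2p).
\]
By differentiating the orthogonality relations we see that $F(z)-f(z,\bar z)$ is orthogonal to the polynomials of degree $<n$. Since $\dot p$ and $\ddot p$ have degree $<n$, they are orthogonal projections of the corresponding $f$. From $\|p\|\le\|z^n\|$ and \eqref{eq:qmtube} we obtain
\[
\|p\|\le Ce^{-n/2},\qquad\|\dot p\|\le Cn4^{-m}e^{-n/2},\qquad\|\ddot p\|\le Cn^2e^{-n/2},
\]
and the same three bounds hold for $\|F-f\|$.

Since $Q\le2$ on the unit disk, every polynomial $F$ of degree $\le n$ satisfies
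\begin{equation}\label{eq:crude}
|F(z)|\le(n+1)^2e^n\|F\|\max(1,|z|)^n.
\end{equation}
In our three cases this gives $|F(z)|\le3^n\max(1,|z|)^n$ for large $n$. So $|F|\le R^n$ on $D$, and by \eqref{eq:Phi} we have $|F|e^{-n\Phi_r}\le e^{-nR/10}$ for $1\le|z|\le\sqrt R$. On the unit disk we write $F=(F-\mathcal KF)+\mathcal K(F-f)+\mathcal Kf$ and use Lemmas \ref{lem:deform} and \ref{lem:K}. The term $Cn^{-1}\|F\|_r$ is absorbed in the left-hand side, and we get
\[
\|F\|_r\le C\|\hat f\|_r+Cn\,e^{-n/2}r^{-n}\|F-f\|+Ce^{-nR/10}.
\]
The last term is negligible, here and below, since $R$ is large. By \eqref{eq:qmU}, $|q_m|\le C(r'/R)^m$ on $D\times\{|w|\le r'\}$. We take the three pairs in turn and let $r'\downarrow r$ to obtain \eqref{eq:upper}.

The last statement follows for $|z|\le1/R$ by letting $r\uparrow R$. It extends to $|z|\ge1/R$ by the maximum principle for $F(z)/z^n$.
\end{proof}

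\subsection{A lower bound for the derivatives}

Next we show that, near any point, one of the variables $\xi_m$ has the largest possible influence on $p$.

\begin{lemma}\label{lem:lower}
Fix $\xi$, $z_0\ne0$ and $\gamma>0$ with $|z_0|+2\gamma<1/R$. For all large $n$ there are $m\le2n$ and $z$ with $|z-z_0|\le\gamma$, such that $|\dot p(z)|\ge e^{n(u(z)-\gamma)}$.
\end{lemma}

\begin{proof}
On the annulus $R/4<|w|<R$ consider
\[
S_n(w)=\int_D\frac{\kappa(|z|^2)p(z)e^{-nQ(z)}}{w-\bar z}dA(z),\qquad v_n(w)=\frac1n\log|e^nw^nS_n(w)|.
\]
We have $Q(0,\cdot)=0$. Lemma \ref{lem:deform} at the point $0$, with $r<r'<|w|$ and $r$ close to $|w|$, together with \eqref{eq:upper}, shows that $\limsup v_n\le0$ locally uniformly. On the other hand
\[
\frac1{2\pi i}\oint_{|w|=R/2}\overline{p(\bar w)}S_n(w)\,dw=\int_D\kappa(|z|^2)|p|^2e^{-nQ}dA\ge cn^{-3}e^{-n}.
\]
For the inequality, restrict to $1\le|z|\le1+1/n$, where the circular means of $|p|^2$ are at least $1$. As $|p(\bar w)|\le|w|^ne^{o(n)}$, it follows that $\max_{|w|=R/2}v_n\to0$. By Hartogs' lemma and the maximum principle, $v_n\to0$ in $L^1_{loc}$.

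Put $\Psi(r)=\Phi_r(z_0)-1-\log r$. By \eqref{eq:slope} there is $\beta>0$ with $-1\le r\Psi'(r)\le-2\beta$ on $[R/4,R]$. We claim that
\begin{equation}\label{eq:maxmod}
\max_{|w|=r}|hS_n|=e^{n\Psi(r)+o(n)},\qquad R/4<r<R.
\end{equation}
The upper bound is clear. Since $v_n\to0$ in $L^1_{loc}$, the maximum of $|hS_n|$ over an annulus $r\le|w|\le r_2$, with $r<r_2<R$, is at least $e^{n\Psi(r)-o(n)}$. For large $n$ it is attained on the inner circle, because $\Psi(r_2)<\Psi(r)$. This proves \eqref{eq:maxmod}.

Expand $hS_n=\sum_{m\in\mathbb Z}a_mw^{-m-1}$. Then $a_m=\mathcal K(\kappa\bar z^mp)(z_0)$ for $m\ge0$. Fix $R/2<r_1<r<r_2<R$. Cauchy's estimates on the circles of radii $r_1$ and $r_2$ give
\[
|a_m|r^{-m}\le e^{n\Psi(r)+o(n)}\min\left((r_1/r)^{m-n},(r_2/r)^{m-2\beta n}\right).
\]
So the terms with $m\notin[\beta n,2n]$ are negligible in \eqref{eq:maxmod}, and there is $m\in[\beta n,2n]$ with $|a_m|\ge r^me^{n\Psi(r)-o(n)}$.

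For this $m$ we apply Lemma \ref{lem:K}(a) to $\dot p-nq_mp$, and Lemma \ref{lem:deform} to $p$ times the error term in \eqref{eq:qmU}. The result is
\[
\left|\mathcal K\dot p(z_0)-n\eta\,m^{-6}R^{-m}a_m\right|\le4^{-m}e^{n\Psi(r)+o(n)}.
\]
Since $r/R>1/2$ and $m\ge\beta n$, we conclude that $|\mathcal K\dot p(z_0)|\ge(r/R)^me^{n\Psi(r)-o(n)}$.

Finally, estimate $\mathcal K\dot p(z_0)$ from above by Lemma \ref{lem:deform}. By \eqref{eq:upper}, the region $|z-z_0|>\gamma$ contributes an exponentially small fraction of this lower bound. Hence there is $z$ with $|z-z_0|\le\gamma$ and
\[
|\dot p(z)|\ge(r/R)^{2n}(er)^{-n}e^{n\Phi_r(z)-o(n)}.
\]
The lemma follows if $r$ is chosen close enough to $R$.
\end{proof}

\subsection{Proof of part (c)}\label{subsec:Ac}

\begin{proof}
Let $z_0,\gamma$ be as in Lemma \ref{lem:lower}, let $B=\{|z-z_0|\le2\gamma\}$, and put $g=e^{-nu}p$. In this proof $\dot g$ and $\ddot g$ stand for $e^{-nu}\dot p$ and $e^{-nu}\ddot p$. By Lemma \ref{lem:upper} both are at most $e^{\gamma n}$ for large $n$. Define the random sets
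\[
Z_{n,m}=\left\{z\in B\mid|\dot g(z)|\ge\tfrac12e^{-\gamma n},\ |g(z)|\le e^{-9\gamma n}\right\},\qquad m\le2n.
\]

Fix $z$ and all variables except $\xi_m$, and divide $[-1,1]$ into $O(e^{2\gamma n})$ intervals of length at most $\frac18e^{-2\gamma n}$. Since $u(z)$ is uniformly Lipschitz in $\xi_m$, the factor $e^{nu(z)}$ varies by at most a factor $2$ on each interval. Suppose that $z\in Z_{n,m}$ for two values $t_0,t$ of $\xi_m$ in one interval. Taylor's formula for $p(z)$ at $t_0$ gives $\frac14e^{-\gamma n}|t-t_0|\le3e^{-9\gamma n}$. Hence the probability that $z\in Z_{n,m}$ is $O(e^{-6\gamma n})$, and so is the expected area of $Z_{n,m}$. By Markov's inequality and the Borel--Cantelli lemma, almost surely all $Z_{n,m}$ with large $n$ have area less than $e^{-5\gamma n}$.

Since $u$ is Lipschitz in $z$, Cauchy's estimates show that $\dot g$ has Lipschitz constant at most $Cne^{\gamma n}$ in $z$. For the index $m$ of Lemma \ref{lem:lower} we therefore have $|\dot g|\ge\frac12e^{-\gamma n}$ on a disk in $B$ of radius $cn^{-1}e^{-2\gamma n}$. This disk is too large to be contained in $Z_{n,m}$. Thus, almost surely,
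\begin{equation}\label{eq:lowerp}
\max_B\left(\frac1n\log|p_n|-u\right)\ge-9\gamma\qquad\text{for all large }n,
\end{equation}
simultaneously for all rational $z_0$ and $\gamma$.

It remains to pass from $p_n$ to $P_n$. The difference $p_n-P_n$ is the orthogonal projection, in $L^2(\mathbb C,e^{-nQ})$, of $p_n1_{\mathbb C\setminus D}$ onto the polynomials of degree $<n$. Outside $D$ we have $|p_n|\le(3|z|)^n$ and $Q\ge|z|^2-1$. So \eqref{eq:crude} yields $|p_n-P_n|\le e^{-nR/4}\max(1,|z|)^n$, which is exponentially smaller than $e^{n(u-9\gamma)}$. Hence $|P_n|\le e^{nu+o(n)}$, and \eqref{eq:lowerp} holds for $P_n$ with $10\gamma$ in place of $9\gamma$.

Let $v$ be a subsequential limit of $\frac1n\log|P_n|$ in $L^1_{loc}$. Then $v\le u$. Hartogs' lemma and upper semicontinuity give $v=u$ for $|z|<1/R$. Since $P_n$ is monic, the mean of $v$ over $|z|=t$ is at least $\log t$, and so $v=u$ for $|z|>1/R$ as well. Therefore $\frac1n\log|P_n|\to u$ in $L^1_{loc}$, and part (c) follows by taking Laplacians.
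\end{proof}

\section{Proof of Theorem \ref{thm:B}}\label{sec4}

We construct the potential and all of its orthogonal polynomials at the same time, as a fixed point. The condition that $P_n$ is orthogonal to $z^{n-k}$ will be met by adjusting $P_n$ if $k<n/K$, and by adjusting $Q$ if $k\ge n/K$. Here $K$ is a large constant. The notation of section \ref{sec3} is no longer in use, and $C_0$ denotes various absolute constants.

\subsection{A contour and a family of entire functions}

Let $x(\sigma)=\sigma e^{1-\sigma}$, $x_0=x(2)=2/e$, and $X=x/x_0$. The level curve $|X|=1$ leaves the point $\sigma=2$ into the upper half-plane as the graph of the increasing function $t\mapsto(4e^{2t-4}-t^2)^{1/2}$, $t\ge2$. On it $X=e^{-i\vartheta}$, where $\vartheta$ is a regular parameter that increases from $0$ to $\infty$.

Fix a smooth function $\phi$ on this curve, with compact support in $\Re\sigma>4$, such that $\sum_l\phi(\vartheta+2\pi l)=1$. Then
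\begin{equation}\label{eq:fourier}
\int\phi X^j\,d\vartheta=2\pi\delta_{j,0},\qquad j\in\mathbb Z.
\end{equation}
Let $J$ be the arc of the curve from $2$ to a point $\sigma_1$ beyond $\supp\phi$, and let
\[\Gamma=J\cup(\sigma_1+[0,\infty)).\]
We also fix a convex region $\Pi=\{|\sigma|\le\Re\sigma+b\}$, with $b\ge A^2+6$ so large that $\Pi$ contains all points at distance $\le1$ from $\Gamma$.

Let $\mathcal H$ be the Banach algebra of functions on $\Gamma$ with norm $\|f\|_{\mathcal H}=\|f\|_{L^\infty(\Gamma)}+\|f'\|_{L^2(\Gamma)}$. The operator
\[
(\mathcal Lf)_n=\int_\Gamma X^nf\,d\sigma,\qquad n\ge1,
\]
is bounded from $L^2(\Gamma)$ to $\ell^2$. On $J$ this is Bessel's inequality. On the half-line it follows from $|X(\sigma_1+t)|\le e^{-t/2}$ and Hilbert's inequality.

\begin{lemma}\label{lem:alpha}
There is an absolute constant $C_1\geq1$ such that the following holds for all $K\ge1$ and $\eta>0$. There are $M>0$ and, for every $k\ge1$, a linear map $y\mapsto\alpha_k$ from sequences supported in $k\le n\le Kk$ to entire functions with $\alpha_k(0)=\alpha_k(1)=0$, such that for $\|y\|_{\ell^2}\le1$,
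\begin{enumerate}
\item[\rm (a)] $\|\alpha_k\|_{\mathcal H}\le C_1$ and $\|\mathcal L\alpha_k'-y\|_{\ell^2}\le\frac14$,
\item[\rm (b)] $|\alpha_k(\sigma)|\le\eta^k$ for $|\sigma|\le3$,
\item[\rm (c)] $|\alpha_k(\sigma)|\le(Me^{-|\sigma|/2})^k$ for $\sigma\in\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $f=\sum_n\frac{y_n}{2\pi in}X^{-n}$. Then $\|f\|_{L^\infty(J)}+\|f'\|_{L^2(J)}\le C_0$, and integration by parts with \eqref{eq:fourier} gives $\mathcal L(\phi f)'=y$. Also
\begin{equation}\label{eq:fgrowth}
|f|+|f'|\le C_0e^{2Kk|\sigma|}\qquad\text{for }|\sigma|\ge3/2.
\end{equation}

We replace $\phi$ by a Gaussian convolution, as in Weierstrass's proof of his approximation theorem. Since $J$ is an increasing graph, there is $\beta<\pi/2$ such that one of $\pm(\sigma-t)$ has its argument in $[0,\beta]$ whenever $t\in J$, $\Re t\ge4$, and $\sigma\in\Gamma\cup\{|\sigma|\le3\}$, $\sigma\neq t$. With $\lambda=e^{-i\beta}$ we then have $\Re[\lambda(\sigma-t)^2]\ge|\sigma-t|^2\cos\beta$. For a large constant $L$ let
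\[
\chi(\sigma)=\sqrt{\frac{\lambda Lk}\pi}\int_J\phi(t)e^{-\lambda Lk(\sigma-t)^2}dt.
\]
Near $\supp\phi$ the kernel is an approximate identity on $J$, and $\chi'$ is the same transform of $\phi'$. So $\chi\to\phi$ in $C^1(J)$ as $L\to\infty$, uniformly in $k$. Furthermore, with $c,C>0$ independent of $k$ and of large $L$,
\begin{equation}\label{eq:chi}
\begin{aligned}
|\chi|+|\chi'|&\le e^{-cLk(1+|\sigma|^2)}&&\text{on }(\Gamma\setminus J)\cup\{|\sigma|\le3\},\\
|\chi|&\le e^{Lk(C-c|\sigma|^2)}&&\text{on }\Pi.
\end{aligned}
\end{equation}
The second bound holds because $\arg\sigma\to0$ as $\sigma\to\infty$ in $\Pi$.

The product $\chi f$ has a pole at $0$. To remove it we define, for $|\sigma|>3/2$,
\[
\alpha_k(\sigma)=\chi(\sigma)f(\sigma)+\frac{\sigma(\sigma-1)e^{-k\sigma}}{2\pi i}\oint_{|t|=3/2}\frac{\chi(t)f(t)e^{kt}}{t(t-1)(t-\sigma)}dt.
\]
If the circle is enlarged beyond $\sigma$, the residue cancels the first term. So $\alpha_k$ extends to an entire function that vanishes at $0$ and $1$. By \eqref{eq:fgrowth} and \eqref{eq:chi}, if $L$ is large compared to $K$, the second term and its derivative are at most $e^{-cLk}|\sigma e^{-k\sigma}|$ for $|\sigma|\ge2$. It follows that $\|\alpha_k-\phi f\|_{\mathcal H}\to0$ as $L\to\infty$, uniformly in $k$ and $y$. This gives (a) for large $L$. The same bounds on $|\sigma|=3$ and the maximum principle give (b). With $L$ now fixed, they also give (c).
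\end{proof}

\subsection{The potential}

In the rest of this section, constants $C$ may depend on $A,K,\eta$, and $\rho>0$ is small depending on the same parameters. Let $\mathcal Y$ be the set of all $y=(y_k)_{k\ge1}$, where $y_k=(y_{k,n})_{k\le n\le Kk}$, with
\[\sum_k\|y_k\|_{\ell^2}\le\varepsilon_0:=\frac1{4C_1}.\]
For $y\in\mathcal Y$ let $\alpha_k$ be the function associated with $y_k$, and put
\[
\alpha(\sigma,w)=\sum_{k\ge1}\alpha_k(\sigma)w^k,\qquad\alpha^*(\sigma,w)=\overline{\alpha(\bar\sigma,\bar w)}.
\]
By the Schwarz lemma, the bounds in Lemma \ref{lem:alpha}(b),(c) hold with an extra factor $\ell(\sigma)=\min(1,|\sigma|)$.

We define the potential through the level curves of $Q-\log|z|^2$. For $(z,v)\in\mathcal T$ consider the equation
\begin{equation}\label{eq:sigma}
zv=\sigma+\alpha(\sigma,\rho v)+\alpha^*(\sigma,\rho z).
\end{equation}
By \eqref{eq:tube} the disk $|\sigma-zv|\le1$ lies in $\Pi$, and on it the last two terms are at most $C\rho\,\ell(\sigma)e^{-|\sigma|/4}$. By Rouch\'e's theorem \eqref{eq:sigma} has a unique solution $\sigma(z,v)$ in this disk. Both $\sigma$ and $zv/\sigma$ are holomorphic on $\mathcal T$, and
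\begin{equation}\label{eq:sigmaest}
\sigma=zv+O(\rho),\qquad zv/\sigma=1+O(\rho e^{-|zv|/4}).
\end{equation}

\begin{definition}
The potential associated with $y\in\mathcal Y$ is $Q(z,v)=\sigma+\log(zv/\sigma)$.
\end{definition}

For $v=\bar z\ne0$, uniqueness shows that $\sigma$ is real, and then $\sigma>0$ by \eqref{eq:sigmaest}. We have
\begin{equation}\label{eq:level}
|z|^2e^{-Q(z)}=e^{-1}x(\sigma)\le e^{-1},
\end{equation}
and $\sigma=1$ on $|z|=1$ because $\alpha_k(1)=0$. Thus $Q\in\mathcal Q(A,\varepsilon)$ for small $\rho$. By \eqref{eq:sigmaest} and Cauchy's estimates, the derivative of $\log\sigma$ with respect to $\log|z|$ is $2+O(\rho)$. So the level sets of $\sigma$ are Jordan curves around $0$.

\subsection{The orthogonality conditions}

In the variables $w=\rho v$ and $T=zv$, equation \eqref{eq:sigma} becomes
\begin{equation}\label{eq:T}
T=\sigma+\alpha(\sigma,w)+\alpha^*(\sigma,\rho^2T/w).
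\end{equation}
For $\sigma\in\Pi\setminus\{0\}$ let $W_\sigma$ be the annulus of those $w$ for which
\[|w|\ge\tfrac12\rho\,\ell(\sigma)\qquad\text{and}\qquad\sum_k|\alpha_k(\sigma)w^k|\le\tfrac14\ell(\sigma).\]
If $w\in W_\sigma$ and $|T-\sigma|\le\frac12\ell(\sigma)$, then $|\rho^2T/w|\le3\rho\max(1,|\sigma|)$. By Rouch\'e's theorem \eqref{eq:T} has a unique solution $T(\sigma,w)$ in this disk. It depends holomorphically on $(\sigma,w)$ at interior points, and
\begin{equation}\label{eq:Test}
|T-\sigma-\alpha(\sigma,w)|\le C\rho\,\ell(\sigma).
\end{equation}
Every $W_\sigma$ contains the circle $|w|=\rho$. For $\sigma>0$ it contains $\rho\bar z$ for all $z$ on the corresponding level curve, and there $T=|z|^2$. For $\sigma\in\Gamma$ it contains $|w|=1$, by the choice of $\varepsilon_0$. We will have $\eta\le1/5$, so the same is true for $0<|\sigma|\le3$.

For $0\le m\le n$ we define
\[
g_m=\left(\frac wT\right)^m\frac{\partial T}{\partial\sigma},\qquad
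E_{n,m}(w)=\sqrt{\frac n{2\pi}}\int_0^2x^ng_m\,d\sigma,\qquad\gamma_n=\sqrt{\frac n{2\pi}}\,x_0^n,
\]
and we write $[w^k]$ for the $k$th Laurent coefficient.

\begin{lemma}\label{lem:orth}
Let $P(z)=z^n\sum_{m=0}^nB_m(\rho/z)^m$ with $B_0=1$, and put
\begin{equation}\label{eq:G}
G=\sum_{m=0}^nB_mE_{n,m}+\gamma_n\sum_{m=0}^nB_m\int_\Gamma X^ng_m\,d\sigma.
\end{equation}
If $[w^k]G=0$ for $k=1,\ldots,n$, then $P=P_n$.
\end{lemma}

\begin{proof}
On the plane $v=\bar z$ we have $z=T/v$, hence $\rho/z=w/T$ and $dA=\frac1{2i}dv\wedge dz=\frac1{2i}\frac{\partial T}{\partial\sigma}\frac{dw}w\wedge d\sigma$. We integrate first along the level curves and deform them within $W_\sigma$, as is done for circles in \cite[Section 3]{BKP}. By \eqref{eq:level},
\[
\int_{\mathbb C}P(z)\bar z^{n-k}e^{-nQ}dA=\pi e^{-n}\rho^k\sum_{m=0}^nB_m\int_0^\infty x^n\,[w^k]g_m\,d\sigma.
\]
Computing $[w^k]g_m$ on $|w|=\rho$, we see that it is holomorphic and bounded in the region between $[2,\infty)$ and $\Gamma$. So we may replace $[2,\infty)$ by $\Gamma$, and the right-hand side becomes a multiple of $[w^k]G$.
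\end{proof}

The next two lemmas deal with the two sums in \eqref{eq:G}.

\begin{lemma}\label{lem:outer}
For every $y\in\mathcal Y$ we have
\[
\sum_{k\ge1}\left\|[w^k]g_0-\alpha_k'\right\|_{L^2(\Gamma)}\le C\rho^2,\qquad
\sum_{k\in\mathbb Z}\left\|[w^k]g_m\right\|_{L^2(\Gamma)}\le C_0\quad\text{for }m\ge1.
\]
\end{lemma}

\begin{proof}
We work in the Banach algebra of series $\sum_{k\in\mathbb Z}a_k(\sigma)w^k$ with norm $\sum_k\|a_k\|_{\mathcal H}$, in which $\|\alpha\|\le\frac14$. Equation \eqref{eq:T} for $a=T-\sigma$ reads
\[
a=\alpha+\sum_{k\ge1}\rho^{2k}w^{-k}\,\sigma^k\overline{\alpha_k(\bar\sigma)}\,(1+a/\sigma)^k.
\]
Here $1/\sigma\in\mathcal H$, and $\|\sigma^k\overline{\alpha_k(\bar\sigma)}\|_{\mathcal H}\le C^k$ by Lemma \ref{lem:alpha}(c) and Cauchy's estimates. So the right-hand side is a contraction of the ball $\|a\|\le\frac13$. Its fixed point satisfies $\|a-\alpha\|\le C\rho^2$, and it equals $T-\sigma$ by uniqueness. This is the first estimate.

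Since $|\sigma|\ge2$ on $\Gamma$, the $L^\infty$ norms of the coefficients of $T^{-1}=\sigma^{-1}(1+a/\sigma)^{-1}$ have sum at most $1$, and their $L^2$ norms have sum at most $C_0$. The second estimate follows from $g_m=w^mT^{-m}(1+\partial_\sigma a)$.
\end{proof}

\begin{lemma}\label{lem:saddle}
There is an absolute constant $\tau\in(0,\frac14)$ with the following property. Suppose that, for a given $w$, the function $T/\sigma$ is holomorphic with $|T/\sigma-1|\le\tau$ for $|\sigma|<3$. Then for $n\ge C_0$,
\begin{enumerate}
\item[\rm (a)] $|E_{n,0}-1|\le\frac1{20}$, and $\left|\frac{E_{n,m}}{wE_{n,m-1}}-1\right|\le\frac1{20}$ for $1\le m\le\tau n$,
\item[\rm (b)] $|w^{-m}E_{n,m}|\le C_0\sqrt n\,(2e)^n$ for $0\le m\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $|\sigma|\le2$ we have $\partial_\sigma T=1+O(\tau)$. Part (b) follows since $x^n|T|^{-m}\le2^m\sigma^{n-m}e^{n(1-\sigma)}\le(2e)^n$ on $(0,2]$.

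For (a) let $t=m/n\le\tau$, and write $x^nT^{-m}=e^{-n\psi_t}$ with $\psi_t=\sigma-1-\log\sigma+t\log T$. Near $\sigma=1$ this is a holomorphic perturbation of $\psi_0$ of size $O(t)$. It has a saddle point $\sigma_t=1+O(t)$ with $\psi_t''(\sigma_t)=1+O(t)$. The critical value $\varphi(t)=\psi_t(\sigma_t)$ satisfies $\varphi(0)=0$ and $\varphi'(t)=\log T(\sigma_t)=O(\tau)$.

Translate $[\frac34,\frac54]$ by $\sigma_t-1$, and join it to the rest of $[0,2]$ by two short segments. For small $\tau$ we have $\Re\psi_t''\ge\frac12$ on the translated interval, and $\Re\psi_t$ exceeds a positive absolute constant on the rest of the path. Laplace's method gives
\[E_{n,m}=w^me^{-n\varphi(m/n)}\left(1+O(\tau+n^{-1/2})\right)\]
with absolute constants, and (a) follows.
\end{proof}

\subsection{A division lemma}

Let $0<\theta\le\frac13$ and $\Lambda=\theta^{-8}$. Let $\mathcal B$ be the Banach algebra of Laurent series $f=\sum f_jw^j$ with norm
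\[\|f\|_{\mathcal B}=\sum_{j\le0}|f_j|+\sum_{j>0}|f_j|\Lambda^j.\]
We also write $\|f\|_1=\sum_j|f_j|$. By Cauchy's estimates,
\begin{equation}\label{eq:norms}
\|f\|_1\le\|f\|_{\mathcal B}\le3\max_{1/2\le|w|\le2\Lambda}|f(w)|.
\end{equation}

The functions $E_{n,m}$ may be exponentially far from $w^m$. Nevertheless, control of their consecutive ratios is enough to expand in them. The argument is modelled on the iterative proof of the Weierstrass division theorem.

\begin{lemma}\label{lem:div}
Let $e_0=1$ and $e_m=wu_me_{m-1}$ for $m=1,\ldots,N$, where $\|u_m-1\|_{\mathcal B}\le\frac12$. Every $F\in\mathcal B$ can be written as
\[
F=H+\sum_{m=1}^{N-1}b_me_m+e_Nf,\qquad\sum_{m=1}^{N-1}\theta^{-4m}|b_m|+\theta^{-4N}\|f\|_{\mathcal B}\le\|F\|_{\mathcal B},
\]
where $H\in\mathcal B$ has no positive powers of $w$. The numbers $b_m$ and the series $f$ can be chosen to depend continuously on $F,u_1,\ldots,u_N$.
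\end{lemma}

\begin{proof}
Give an expression $\sum_{m=0}^Ne_mf_m$ the weight $\sum_m\theta^{-4m}\|f_m\|_{\mathcal B}$, and start from $e_0F$. Split each $f_m=f_m^-+f_m^0+f_m^+$ into negative powers, constant term and positive powers. We set aside $e_0(f_0^-+f_0^0)$, $e_Nf_N$, and $e_mf_m^0$ for $0<m<N$. The other terms are rewritten as
\[
e_mf_m^+=e_{m+1}\frac{f_m^+}{wu_{m+1}},\qquad e_mf_m^-=e_{m-1}\,wu_mf_m^-.
\]
We have $\|u_m^{\pm1}\|_{\mathcal B}\le2$, $\|f_m^+/w\|_{\mathcal B}=\theta^8\|f_m^+\|_{\mathcal B}$, and $\|wf_m^-\|_{\mathcal B}=\|f_m^-\|_{\mathcal B}$. So each rewriting multiplies the weight of a term by at most $2\theta^4\le\frac12$. We repeat this step indefinitely. The terms that are set aside have total weight at most $\|F\|_{\mathcal B}$, and they sum to $F$. The convergence is uniformly geometric, which gives the continuity.
\end{proof}

\subsection{Proof of part (a)}

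\subsubsection{First step: Choice of parameters}

We choose the parameters in the following order.
\begin{itemize}
\item $\theta\le\frac13$ is small, with $\theta^\delta\le10^{-3}$ and $(2\theta^4)^\tau\le\frac14$.
\item $K$ is so large that $x_0\Lambda^{1/K}<1$.
\item $\eta$ is so small that $\sum_{k\ge1}(2\Lambda\eta)^k\le\tau/2$.
\item $\rho$ is small, $n_0$ is large, and $r_0=\frac12\rho\,\theta^4$.
\end{itemize}
None of these choices will depend on the points $z_{n,j}$. By Lemma \ref{lem:alpha}(b) and \eqref{eq:Test}, Lemma \ref{lem:saddle} applies for all $\frac12\le|w|\le2\Lambda$. In view of \eqref{eq:norms}, Lemma \ref{lem:div} then applies with $N=\lfloor\tau n\rfloor$ and $e_m=E_{n,m}$ for $1\le m\le N$.

Let $\mathcal F_n$ be the set of polynomials $F_n$ in the span of $w^k$, $1\le k<n/K$, with $\|F_n\|_{\mathcal B}\le\frac14$. The set
\[\mathcal X=\mathcal Y\times\prod_{n\ge n_0}\mathcal F_n\]
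is convex, and it is compact for coordinatewise convergence.

\subsubsection{Second step: Polynomials with the prescribed zeros}

Take a point $(y,(F_n))$ of $\mathcal X$ and $n\ge n_0$. Lemma \ref{lem:div} gives
\begin{equation}\label{eq:divided}
1-E_{n,0}-F_n=H_n+\sum_{m=1}^{N-1}b_{n,m}E_{n,m}+E_{n,N}f_n,
\end{equation}
where $\sum_m\theta^{-4m}|b_{n,m}|\le\frac12$ and $\|E_{n,N}f_n\|_1\le(2\theta^4)^N$. We put $b_{n,m}=0$ for $m\ge N$. In the variable $\zeta=z/\rho$ let
\[
V_n(\zeta)=\zeta^n+\sum_{m=1}^{N-1}b_{n,m}\zeta^{n-m},\qquad\omega_n(\zeta)=\prod_j(\zeta-z_{n,j}/\rho).
\]
The degree of $\omega_n$ is $n-d$ with $d=\lceil\delta n\rceil$, and $\theta^d\le10^{-3n}$. For $|\zeta|\ge\theta^4$ we have
\begin{equation}\label{eq:Vomega}
|\zeta^{-n}V_n-1|\le\tfrac12,\qquad2^{-n}\le|\zeta^{d-n}\omega_n|\le2^n.
\end{equation}
Let $\widetilde V_n$ be the remainder of $V_n$ on division by $\omega_n$, and define
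\[p_n=V_n-\widetilde V_n-\theta^{2d}\omega_n.\]
This polynomial is monic of degree $n$ and divisible by $\omega_n$. For $|\zeta|\ge2\theta^4$, Hermite's interpolation formula gives
\[
\left|\frac{\widetilde V_n(\zeta)}{\omega_n(\zeta)}\right|=\left|\frac1{2\pi i}\oint_{|t|=\theta^4}\frac{V_n(t)\,dt}{\omega_n(t)(\zeta-t)}\right|\le2^{n+1}\theta^{4d}\le\tfrac14\theta^{2d}.
\]
Thus
\begin{equation}\label{eq:outside}
p_n=V_n-\theta^{2d}\omega_n(1+\epsilon_n),\qquad|\epsilon_n(\zeta)|\le\tfrac14\quad\text{for }|\zeta|\ge2\theta^4.
\end{equation}
On $|\zeta|=2\theta^4$ we also have $|V_n/\omega_n|\le\frac14\theta^{2d}$ by \eqref{eq:Vomega}. So by the maximum principle
\begin{equation}\label{eq:inside}
|p_n/\omega_n+\theta^{2d}|\le\tfrac12\theta^{2d}\qquad\text{for }|\zeta|\le2\theta^4.
\end{equation}
Hence the zeros of $\rho^np_n(z/\rho)$ in $|z|\le4r_0$ are exactly the $z_{n,j}$. It remains to find a point of $\mathcal X$ for which this polynomial is $P_n$ for every $n\ge n_0$.

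\subsubsection{Third step: The fixed point}

Write $p_n=\sum_{m=0}^nB_{n,m}\zeta^{n-m}$. Cauchy's estimates on $|\zeta|=\theta$, with \eqref{eq:Vomega} and \eqref{eq:outside}, show that
\begin{equation}\label{eq:B}
|B_{n,m}-b_{n,m}|\le100^{-n}\theta^m,\qquad|B_{n,m}|\le\theta^m,\qquad1\le m\le n.
\end{equation}
By \eqref{eq:divided}, the function \eqref{eq:G} with these coefficients is
\begin{equation}\label{eq:Gn}
G_n=1-H_n-F_n+\gamma_nY_n,\qquad Y_n=\sum_{m=0}^nB_{n,m}\int_\Gamma X^ng_m\,d\sigma+Z_n,
\end{equation}
where
\[
\gamma_nZ_n=\sum_{m=1}^n(B_{n,m}-b_{n,m})E_{n,m}-E_{n,N}f_n.
\]
From \eqref{eq:B}, Lemma \ref{lem:saddle}(b), and the choice of $\theta$, we get $\|Z_n\|_1\le2^{-n}$ for $n\ge n_0$.

We now define a map $(y,(F_n))\mapsto(\tilde y,(\widetilde F_n))$. For $n<n_0$ we put $\tilde y_{k,n}=0$, and for $n\ge n_0$,
\begin{equation}\label{eq:map}
\begin{aligned}
\tilde y_{k,n}&=y_{k,n}-[w^k]Y_n,\qquad n/K\le k\le n,\\
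\widetilde F_n&=\gamma_n\sum_{1\le k<n/K}\left([w^k]Y_n\right)w^k.
\end{aligned}
\end{equation}
For $k\ge1$ we have
\[
[w^k]Y_n=(\mathcal L\alpha_k')_n+\left(\mathcal L([w^k]g_0-\alpha_k')\right)_n+\sum_{m=1}^nB_{n,m}\left(\mathcal L[w^k]g_m\right)_n+[w^k]Z_n.
\]
By \eqref{eq:B}, multiplication by the sequence $(B_{n,m})_n$ has norm at most $\theta^m$ on $\ell^2$. Lemmas \ref{lem:alpha}(a) and \ref{lem:outer} therefore give
\[
\sum_k\|\tilde y_k\|_{\ell^2}\le\tfrac14\varepsilon_0+C\rho^2+C_0\theta+2^{1-n_0}.
\]
Since $\varepsilon_0$ and $C_0$ are absolute, this is at most $\varepsilon_0$ if $\theta$, $\rho$ and $n_0$ are suitably chosen in the order stated above. The same lemmas give $\sum_{k\ge1}|[w^k]Y_n|\le C_0$. Hence
\[\|\widetilde F_n\|_{\mathcal B}\le C_0\sqrt n\,\big(x_0\Lambda^{1/K}\big)^n\le\tfrac14\qquad\text{for }n\ge n_0,\]
and \eqref{eq:map} maps $\mathcal X$ into itself.

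The map is continuous. Indeed, by Lemma \ref{lem:alpha}(b),(c) and \eqref{eq:T}, coordinatewise convergence of $y$ implies uniform convergence of $T/\sigma$ on the two sets
\[\{|\sigma|\le3\}\times\{\tfrac12\le|w|\le2\Lambda\}\qquad\text{and}\qquad\Pi\times\{|w|=\rho\}.\]
So each $E_{n,m}\in\mathcal B$, and each Laurent coefficient of $\int_\Gamma X^ng_m\,d\sigma$, is continuous on $\mathcal X$. By Lemma \ref{lem:div} the same holds for $b_{n,m}$ and $f_n$, and hence for $B_{n,m}$ and $[w^k]Y_n$.

By the Schauder--Tychonoff theorem the map has a fixed point. At a fixed point, \eqref{eq:Gn} and \eqref{eq:map} give $[w^k]G_n=0$ for $1\le k\le n$ and all $n\ge n_0$. Lemma \ref{lem:orth} shows that $P_n(z)=\rho^np_n(z/\rho)$ for the potential associated with $y$. This proves part (a). \qed

\subsection{Proof of part (b)}

\begin{proof}
Let $\hat\nu$ be the image of $\nu$ under $z\mapsto z/\rho$. By assumption
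\[
\frac1n\log|\theta^{2d}\omega_n|\to v:=2\delta\log\theta-(1-\delta)U^{\hat\nu}
\]
in $L^1_{loc}$, and also pointwise for $|\zeta|\ge\theta^4$. By \eqref{eq:inside}, $\frac1n\log|p_n|\to v$ in $L^1$ on the disk $|\zeta|\le2\theta^4$. Outside this disk, \eqref{eq:Vomega} and \eqref{eq:outside} show that
\[\frac1n\log|p_n(\zeta)|\to\max(v(\zeta),\log|\zeta|)\qquad\text{whenever }v(\zeta)\ne\log|\zeta|.\]
The exceptional set has area zero, since $v-\log|\zeta|$ is harmonic and nonconstant there. So the subharmonic functions $\frac1n\log|p_n|$ have only one possible limit in $L^1_{loc}$, and they converge to it.

By \eqref{eq:B} all zeros of $p_n$ lie in $|\zeta|<1$. Taking Laplacians, we find that $\nu_n$ converges weakly to a probability measure on $|z|\le\rho$. By part (a) the prescribed zeros contribute $(1-\delta)\nu$ to the limit, and all other zeros lie in $|z|>4r_0$. This proves part (b).
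\end{proof}

\end{document}
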